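\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\title[Residually nilpotent approximate groups]{A short proof of the structure theorem for residually nilpotent approximate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Tointon showed that a $K$-approximate subgroup $A$ of a residually nilpotent group is covered by $\exp(K^{O(1)})$ cosets of a group that is nilpotent of step at most $K^6$ modulo a normal subgroup lying in a bounded power of $A$. We give a short proof of this theorem using only the pigeonhole principle and elementary facts about central series. It does not need the Green--Ruzsa theorem, basic commutators or a reduction to the nilpotent case. It also lowers the step to less than $K^5$, and the power of $A$ from a tower of exponentials to a double exponential.
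\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a group and let $K\ge1$. A finite set $A\subseteq G$ is a \emph{$K$-approximate subgroup} if $1\in A=A^{-1}$ and $A^2$ is covered by at most $K$ left translates of $A$. Tao \cite{tao} introduced this notion as a means of studying sets of small doubling, and the book \cite{book} gives an account of the resulting theory and its applications.

The basic problem of the theory is to relate approximate subgroups to genuine subgroups. Breuillard, Green and Tao solved it qualitatively in every group.

\begin{theorem}[Breuillard--Green--Tao {\cite[Theorem 2.12]{bgt}}]\label{thm:bgt}
Every $K$-approximate subgroup $A$ of a group is covered by $O_K(1)$ left cosets of a subgroup $C$ having a normal subgroup $H\subseteq A^{12}$ with $C/H$ nilpotent of rank and step $O_K(1)$.
\end{theorem}

Their proof gives no explicit bound on the number of cosets. In a separate note \cite{nfdl} they obtained such a bound for groups that are residually torsion-free nilpotent, and Tointon \cite[Theorem 1.2]{tointon} then did so for all residually nilpotent groups. Our purpose is to give a simpler proof of Tointon's theorem, in the following form.

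\begin{theorem}\label{thm:main}
If $A$ is a $K$-approximate subgroup of a residually nilpotent group $G$, then $G$ has subgroups $H\lhd C$ with the following properties:
\begin{enumerate}
\item $H\subseteq A^L$ for some $L\le\exp(\exp(O(K^5)))$;
\item $C/H$ is nilpotent of step less than $K^5$;
\item $A$ meets at most $K^{9K^5}$ left cosets of $C$.
\end{enumerate}
\end{theorem}

The corresponding bounds in \cite{tointon} are $O_K(1)$, $K^6$ and $\exp(K^{O(1)})$, and it is remarked there that the first is roughly a tower of height $K^{O(1)}$. Theorem \ref{thm:main} therefore contains that result.

\begin{remark*}
The results on coset nilprogressions and on growth in \cite[Corollaries 1.4 and 1.6]{tointon} use the main theorem of that paper only through its statement, so Theorem \ref{thm:main} can take its place in their proofs.
\end{remark*}

\bigskip
\noindent\textsc{Relation to earlier arguments.} The proof in \cite{tointon} has four stages. The first constructs, in the nilpotent case, a normal series whose factors are alternately finite and central. The second controls the derived subgroup of a central extension of an approximate group, using basic commutators. The third moves the finite factors to the bottom of the series by a further induction, using the second stage, a lemma of Guralnick and the Green--Ruzsa theorem \cite{green-ruzsa}. The fourth lifts the result from a nilpotent quotient to $G$.

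Here we stop the intermediate finite factors from arising, so that there is nothing to move. We factor out a finite normal subgroup so that the centre has no non-trivial subgroup inside a large power of $A$ (Lemma \ref{lem:radical}), and observe that this property passes up the upper central series (Lemma \ref{lem:malcev}). The only quotients we take are by finite subgroups and by centres. Both preserve residual nilpotence, so no lifting is needed either.

The proof is self-contained, but several of its ideas are borrowed. The scheme of passing repeatedly to a large centraliser, and bounding the number of repetitions by an argument of Gleason, is due to Breuillard, Green and Tao \cite{nfdl}, and is also the basis of \cite{tointon}. Lemma \ref{lem:centraliser} combines the ideas of \cite[Proposition 4.1]{nfdl} and \cite[Lemma 3.2]{tointon}. Gleason's argument is used to confine a subgroup to a power of $A$ in \cite[Proposition 4.1]{tointon}, as it is in our Lemma \ref{lem:radical}. Lemma \ref{lem:malcev} is a quantitative analogue of a classical theorem of Mal'cev \cite[5.2.19]{robinson}, and it shortens commutators in the same way as \cite[Lemma 4.3]{tointon}. The general principle of removing small subgroups first is familiar from Hilbert's fifth problem and from \cite{bgt}.

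\bigskip
\noindent\textsc{Outline of the paper.} Section \ref{sec:background} fixes notation and records two standard lemmas. Section \ref{sec:small} deals with small central subgroups, and Section \ref{sec:centraliser} shows that in their absence there is a suitable element with a large centraliser. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Background on approximate groups and central series}\label{sec:background}
From now on $A$ is a $K$-approximate subgroup of a group $G$. Replacing $K$ by $\lfloor K\rfloor$, we assume that $K$ is an integer. Given a subgroup $C$, we write $[A:C]$ for the number of left cosets of $C$ that meet $A$. This number depends only on $A^2\cap C$, since $a,b\in A$ lie in the same left coset exactly when $a^{-1}b\in A^2\cap C$. We often use the identity
\begin{equation}\label{eq:modular}
NS\cap P=N(S\cap P),
\end{equation}
valid for subgroups $N\subseteq P$ and an arbitrary set $S\subseteq G$.

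Call a set $\Omega\subseteq G$ \emph{separated} if $x^{-1}y\notin A^2$ for all distinct $x,y\in\Omega$. All of our counting is done by the following form of Gleason's argument (compare \cite[Lemma 3.1]{nfdl}).

\begin{lemma}\label{lem:sep}
Separated sets have the following properties.
\begin{enumerate}
\item For $n\ge1$, a separated subset of $A^n$ has at most $K^{n-1}$ elements.
\item If $\Omega$ is a separated subset of a subgroup $N$, and $y\notin NA^2$, then $\Omega\cup\{y\}$ is a separated set with one more element.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A^2\subseteq XA$ with $|X|\le K$ then $A^n\subseteq X^{n-1}A$, and a left translate of $A$ contains at most one element of a separated set. For the second statement, $y\notin N$, and $x^{-1}y\notin A^2$ for every $x\in N$.
\end{proof}

We write $[x,y]=x^{-1}y^{-1}xy$ and $[x,y_1,\ldots,y_k]=[[x,y_1,\ldots,y_{k-1}],y_k]$, the latter meaning $x$ when $k=0$. The upper central series of a group $Q$ is given by $Z_0(Q)=\{1\}$ and $Z_{k+1}(Q)/Z_k(Q)=Z(Q/Z_k(Q))$, or equivalently by
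\begin{equation}\label{eq:upper}
Z_k(Q)=\{x\in Q:[x,y_1,\ldots,y_k]=1\text{ for all }y_1,\ldots,y_k\in Q\}.
\end{equation}
The lower central series is given by $Q_1=Q$ and $Q_{n+1}=[Q_n,Q]$. The group $Q$ is \emph{residually nilpotent} if each non-identity element survives in some nilpotent quotient, that is, if $\bigcap_nQ_n=\{1\}$. This property clearly passes to subgroups. It also passes to two kinds of quotient.

\begin{lemma}\label{lem:resid}
Let $Q$ be residually nilpotent, and let $R$ be either a finite normal subgroup of $Q$ or the centre of $Q$. Then $Q/R$ is residually nilpotent.
\end{lemma}
\begin{proof}
Suppose that $x\in RQ_n$ for every $n$; we must show that $x\in R$. If $R$ is finite then some $r\in R$ satisfies $r^{-1}x\in Q_n$ for infinitely many $n$, so $x=r$. If $R=Z(Q)$ then for each $y\in Q$ we have $[x,y]\in Q_n$ for every $n$, so $[x,y]=1$.
\end{proof}

\section{Small central subgroups}\label{sec:small}
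In the torsion-free argument of \cite{nfdl}, each central element that is found has a power escaping $A^2$ in the current quotient. It therefore enlarges a separated set, which can happen only boundedly often. In the presence of torsion a whole central subgroup may fail to escape. In this section we eliminate such subgroups.

Let $N\lhd C$ be subgroups of $G$ and let $m$ be a positive integer. We call a subgroup $P/N$ of $C/N$ \emph{$m$-small} if $P\subseteq NA^m$; by \eqref{eq:modular}, this means that $P=N(A^m\cap P)$. We call $C/N$ \emph{$m$-reduced} if it has no non-trivial $m$-small central subgroup. This condition becomes stronger as $m$ increases. It can always be achieved by factoring out a subgroup of controlled size.

\begin{lemma}\label{lem:radical}
Let $F\lhd C$ be subgroups of $G$ with $F$ finite, let $m\ge1$, and put $M=(m+2)K^{m+1}$. Then there exists $H\lhd C$ such that $F\subseteq H\subseteq FA^M$ and $C/H$ is $m$-reduced.
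\end{lemma}
\begin{proof}
Consider chains $F=F_0\subseteq F_1\subseteq\ldots\subseteq F_t$ of normal subgroups of $C$, with $t\ge0$, in which
\[
F_i\subseteq F_{i-1}A^{m+2}\quad\text{and}\quad F_i\not\subseteq F_{i-1}A^2\qquad(1\le i\le t).
\]
By \eqref{eq:modular}, for $1\le i\le t$ the group $F_i$ contains an element $x_i\in A^{m+2}\setminus F_{i-1}A^2$. Lemma \ref{lem:sep} shows that $\{1,x_1,\ldots,x_t\}$ is separated and that $t+1\le K^{m+1}$.

Take a longest such chain. Let $H$ be maximal among the normal subgroups of $C$ that contain $F_t$ and lie in the finite set $F_tA^2$. Then $H\subseteq FA^{(m+2)t+2}\subseteq FA^M$. If $P/H$ is an $m$-small central subgroup of $C/H$, then $P\lhd C$ and $P\subseteq HA^m\subseteq F_tA^{m+2}$. Since $P$ cannot extend the chain we have $P\subseteq F_tA^2$, and so $P=H$ by maximality.
\end{proof}

Mal'cev proved that if a group $Q$ has torsion-free centre then so does $Q/Z(Q)$. The same argument applies to small subgroups, with a loss in the parameter.

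\begin{lemma}\label{lem:malcev}
Let $N\lhd C$ be subgroups of $G$ such that the image of $A^6\cap C$ generates $C/N$, and let $Z/N$ be the centre of $C/N$. If $m\ge2$ and $C/N$ is $8m$-reduced, then $C/Z$ is $m$-reduced.
\end{lemma}
\begin{proof}
Let $P/Z$ be an $m$-small central subgroup of $C/Z$, and let $a\in A^6\cap C$. For $x\in P$ the commutator $[x,a]$ lies in $Z$, and so is central modulo $N$. The identity $[xy,a]=y^{-1}[x,a]y\,[y,a]$ therefore shows that
\[
\varphi:P\to Z/N,\qquad x\mapsto[x,a]N
\]
is a homomorphism. It is trivial on $Z$, and $P=Z(A^m\cap P)$, so $\varphi(P)=\varphi(A^m\cap P)$. For $x\in A^m$ we have $[x,a]\in A^{2m+12}\subseteq A^{8m}$. Thus $\varphi(P)$ is an $8m$-small central subgroup of $C/N$, and hence is trivial. As $a$ was arbitrary, $P/N$ commutes with a generating set of $C/N$, and so $P=Z$.
\end{proof}

\section{Centralisers in reduced quotients}\label{sec:centraliser}
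We now show that being $2$-reduced is an adequate substitute for being torsion-free.

\begin{lemma}\label{lem:centraliser}
Let $N\lhd C$ be subgroups of $G$. Suppose that $C/N$ is non-trivial, residually nilpotent, $2$-reduced and generated by the image of $A^2\cap C$. Then there exists $\omega\in(A^6\cap C)\setminus NA^2$ whose centraliser modulo $N$,
\[
C'=\{c\in C:[\omega,c]\in N\},
\]
satisfies $[A:C']\le K^9[A:C]$.
\end{lemma}
\begin{proof}
Let $\Gamma_1/N\supseteq\Gamma_2/N\supseteq\ldots$ be the lower central series of $C/N$. The set $A^2\cap C$ is finite and not contained in $N=\bigcap_i\Gamma_i$, so there is some $j$ with
\[
A^2\cap\Gamma_j\not\subseteq N\qquad\text{and}\qquad A^2\cap\Gamma_{j+1}\subseteq N.
\]

Suppose that $A^6\cap\Gamma_j\subseteq NA^2$. Then the symmetric set $P=N(A^2\cap\Gamma_j)$ contains $N(A^6\cap\Gamma_j)$ by \eqref{eq:modular}, so it is closed under products and under conjugation by $A^2\cap C$. Hence $P/N$ is a non-trivial $2$-small normal subgroup of $C/N$. It is central, because
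\[
[P,C]\subseteq P\cap\Gamma_{j+1}=N(A^2\cap\Gamma_{j+1})=N.
\]
This is impossible as $C/N$ is $2$-reduced. We may therefore choose $\omega\in(A^6\cap\Gamma_j)\setminus NA^2$.

Let $a_1,\ldots,a_r\in A^2\cap C$ lie in distinct left cosets of $C'$. The conjugates $\omega_i=a_i\omega a_i^{-1}\in A^{10}$ are then distinct modulo $N$ but equal modulo $\Gamma_{j+1}$. For $i\ne i'$ the element $\omega_i^{-1}\omega_{i'}$ thus lies in $\Gamma_{j+1}\setminus N$, which is disjoint from $A^2$. The $\omega_i$ therefore form a separated set, and Lemma \ref{lem:sep} gives $r\le K^9$. In other words, $A^2\cap C$ meets at most $K^9$ left cosets of $C'$. The same is true of $A\cap aC\subseteq a(A^2\cap C)$ for each $a\in A$, and $A$ is the union of $[A:C]$ such sets.
\end{proof}

\section{Residually nilpotent groups}\label{sec:proof}
It remains to combine the lemmas, which we do by a single extremal choice.

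\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=8^{K^5}$ and $M=(m+2)K^{m+1}$. By a \emph{configuration of level $k$} we mean a triple $(C,F,\Omega)$, consisting of subgroups $F\lhd C$ of $G$ and a separated set $\Omega\subseteq A^6\cap C$ of size $k+1$, such that
\begin{enumerate}[label=(\alph*)]
\item\label{item:F} $F\subseteq A^{kM}$;
\item\label{item:comm} $[x,c_1,\ldots,c_k]\in F$ for all $x\in\Omega$ and $c_1,\ldots,c_k\in C$;
\item\label{item:index} $[A:C]\le K^{9k}$.
\end{enumerate}
The triple $(G,\{1\},\{1\})$ is a configuration of level $0$, and by Lemma \ref{lem:sep} every configuration has level less than $K^5$. Fix a configuration $(C,F,\Omega)$ whose level $k$ is as large as possible. Replacing $C$ by the subgroup generated by $A^2\cap C$, $\Omega$ and $F$ does not change $A^2\cap C$, and hence does not change $[A:C]$. We may therefore assume that
\begin{equation}\label{eq:gen}
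C=\langle A^2\cap C,\ \Omega,\ F\rangle.
\end{equation}

By Lemma \ref{lem:radical} and \ref{item:F}, there exists $H\lhd C$ such that $F\subseteq H\subseteq A^{(k+1)M}$ and $C/H$ is $m$-reduced. Define $N$ by $N/H=Z_k(C/H)$. It suffices to show that $N=C$, for then $C/H$ is nilpotent of step at most $k<K^5$, and the theorem holds with $L=K^5M$.

Suppose that $N\ne C$. By \eqref{eq:gen}, the group $C/H$ and all its quotients are generated by the image of $A^6\cap C$. We obtain $C/N$ from $C/H$ by factoring out the centre $k$ times, so Lemma \ref{lem:malcev} shows that $C/N$ is $8^{K^5-k}$-reduced, and in particular $2$-reduced. Since $H$ is finite, Lemma \ref{lem:resid} shows in the same way that $C/N$ is residually nilpotent. Finally, $\Omega\subseteq N$ by \ref{item:comm} and \eqref{eq:upper}, so \eqref{eq:gen} implies that the image of $A^2\cap C$ generates $C/N$. We may thus take $\omega$ and $C'$ as in Lemma \ref{lem:centraliser}.

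We claim that $(C',H,\Omega\cup\{\omega\})$ is a configuration of level $k+1$. The group $C'$ contains $N$ and $\omega$, so $H\lhd C'$ and $\Omega\cup\{\omega\}\subseteq A^6\cap C'$. Since $\Omega\subseteq N$ and $\omega\notin NA^2$, Lemma \ref{lem:sep} shows that $\Omega\cup\{\omega\}$ is separated of size $k+2$. Conditions \ref{item:F} and \ref{item:index} hold by the choices of $H$ and $C'$. For \ref{item:comm}, let $x\in\Omega\cup\{\omega\}$ and $c_1,\ldots,c_{k+1}\in C'$. Then $[x,c_1]\in N$, and so $[x,c_1,\ldots,c_{k+1}]\in H$ by \eqref{eq:upper}. This proves the claim, contradicting the maximality of $k$.
\end{proof}

\end{document}
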